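\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of Villani's conjecture for Kac's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Wang and Xia that Kac's walk
with $N\geq2$ particles and total collision rate $N$ has entropy production
constant $2/(N-1)$. The trial densities form a one-parameter family of step
functions. They are exponential in the largest number of particles whose
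combined energy lies below a threshold. Sharpness follows from a pointwise
bound on the effect of a collision on this number and an elementary volume
estimate. A proof of the known lower bound is included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

Kac \cite{Kac1956} modeled a gas of $N\geq2$ particles by a random walk on
the sphere
$$
 \mathbb S_N=\{v\in\mathbb R^N: v_1^2+\dots+v_N^2=N\}.
$$
When particles $i<j$ collide, the velocity vector $v$ is replaced by
$R_{ij,\theta}v$, where $R_{ij,\theta}$ rotates the coordinates $(v_i,v_j)$
through a uniform random angle $\theta$ and fixes the others. If collisions
occur at total rate $N$, the generator is
\begin{equation}\label{eq-generator}
 \mathcal L_N=\frac2{N-1}\sum_{i<j}(Q_{ij}-I),\qquad
 Q_{ij}F(v)=\int_0^{2\pi}F(R_{ij,\theta}v)\,\frac{d\theta}{2\pi}.
\end{equation}
It is bounded and self-adjoint on $L^2(\sigma_N)$, where $\sigma_N$ is the
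uniform probability measure on $\mathbb S_N$.

Relaxation in $L^2(\sigma_N)$ takes place at a rate that is uniform in $N$.
This was conjectured by Kac and proved by Janvresse \cite{Janvresse2001}.
The spectral gap was computed by Carlen, Carvalho and Loss \cite{CCL2003}
and by Maslen \cite{Maslen2003}, and equals $(N+2)/(2N-2)$.

Relaxation in entropy can be much slower. The entropy and the entropy
production of a probability density $F$ with respect to $\sigma_N$ are
\begin{align*}
 H_N(F)&=\int F\log F\,d\sigma_N,\\
 \mathcal D_N(F,\log F)&=\frac1{N-1}\sum_{i<j}\int\!\int_0^{2\pi}
   \Psi\bigl(F(v),F(R_{ij,\theta}v)\bigr)\,\frac{d\theta}{2\pi}\,d\sigma_N(v).
\end{align*}
Here $\Psi(x,y)=(x-y)(\log x-\log y)$, with the value $0$ if both arguments
vanish and $+\infty$ if exactly one does. When $\log F$ is bounded, we may
expand $\Psi$ and use the rotation invariance of $\sigma_N$ to get
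\begin{equation}\label{eq-one-sided}
 \mathcal D_N(F,\log F)=\int F\,(-\mathcal L_N\log F)\,d\sigma_N
 =\int(-\mathcal L_NF)\log F\,d\sigma_N.
\end{equation}
The entropy production constant is
$$
 \Gamma_N=\inf\left\{\frac{\mathcal D_N(F,\log F)}{H_N(F)}:
 F\geq0,\ \int F\,d\sigma_N=1,\ 0<H_N(F)<\infty\right\}.
$$
Restricting the infimum to permutation invariant densities defines
$\Gamma_N^{\mathrm{sym}}\geq\Gamma_N$.

Villani \cite[Theorem 6.1]{Villani2003} bounded $\Gamma_N$ from below by a
multiple of $1/N$ and conjectured that this order is correct. In the
normalization \eqref{eq-generator}, the known lower bound is
\begin{equation}\label{eq-lower}
 \Gamma_N\geq\frac2{N-1};
\end{equation}
see \cite{CCLLV2010}. As Caputo and Salez \cite{CaputoSalez2024} point out,
this constant follows from an inequality of Barthe, Cordero-Erausquin,
Ledoux and Maurey \cite[Proposition 11]{BCLM2011}. In the other direction,
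Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCLLV2010} showed that
$\Gamma_N\to0$, and Einav \cite{Einav2011} obtained
$\Gamma_N^{\mathrm{sym}}=O(N^{-\eta})$ for every $\eta<1$. The conjecture
was settled by Gao, Wang and Xia \cite{GWX2026}, who found the exact
constant. The purpose of this paper is to give a simpler proof of their
result.

\begin{theorem}[Gao, Wang and Xia]\label{thm-main}
For every $N\geq2$,
$$
 \Gamma_N=\Gamma_N^{\mathrm{sym}}=\frac2{N-1}.
$$
The infimum keeps this value when it is restricted to smooth, strictly
positive densities that are invariant under permutations and sign changes
of the coordinates.
\end{theorem}

\begin{remark}
In view of \eqref{eq-lower}, the issue is the upper bound. Two proofs of it
are given in \cite{GWX2026}, one with products of inverse powers and one
with conditioned Gaussian mixtures. Each rescales the small coordinates,
identifies their limit law, passes to the limit in the entropy and in the
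collision integral, and then takes a limit in a second parameter. The proof
below has one parameter and needs neither a limit law nor the evaluation of
a collision integral.
\end{remark}

Our densities are defined as follows. For $\ell\geq2$, put
$\varepsilon=\ell e^{-\ell}\in(0,1)$ and
\begin{equation}\label{eq-count}
 n(v)=\max\Bigl\{|S|:\ S\subseteq\{1,\dots,N\},\
 \sum_{i\in S}v_i^2\leq\varepsilon^2\Bigr\}.
\end{equation}
The empty set always satisfies the constraint and the full set never does,
so $0\leq n\leq N-1$ on $\mathbb S_N$. Let
\begin{equation}\label{eq-trial}
 F_\ell=\frac{e^{\ell n}}{Z_\ell},\qquad Z_\ell=\int e^{\ell n}\,d\sigma_N.
\end{equation}
This density takes finitely many values, all positive, and is unchanged by
permutations and sign changes.

\begin{proposition}\label{prop-estimates}
There is a constant $C$, depending only on $N$, such that for all
$\ell\geq2$,
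$$
 H_N(F_\ell)\geq(N-1)\ell-C\log\ell,\qquad
 \mathcal D_N(F_\ell,\log F_\ell)\leq2\ell+C.
$$
\end{proposition}

\begin{remark}
Most of the mass of $F_\ell$ lies in the set $\{n=N-1\}$, where one particle
has nearly all the energy. The idea of approaching this configuration with
$N$ fixed comes from \cite{GWX2026}. So does the count of the pairs formed
by a slow and a fast particle, which appears there in a limit of
expectations \cite[Proposition 1.2]{GWX2026}. Concentration near the
coordinate axes was used earlier by Carlen, Lieb and Loss \cite{CLL2004}
to show that their entropy inequality on the sphere is sharp. What we add
is the function \eqref{eq-count}. It constrains the \emph{combined} energy
of the slow particles, which is conserved when two of them collide, and
this turns the count of pairs into a pointwise inequality.
\end{remark}

Section~\ref{sec-step} proves Proposition~\ref{prop-estimates} and deduces
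Theorem~\ref{thm-main} from it and \eqref{eq-lower}.
Section~\ref{sec-lower} recalls a proof of \eqref{eq-lower}. It is there
only to make the paper self-contained, and a reader who accepts
\eqref{eq-lower} may skip it.

Throughout, $N$ is fixed. We write $A\asymp B$ if $A/B$ lies between two
positive constants. These constants, and those implicit in $O(\cdot)$,
depend only on $N$.

\section{Sharpness by step densities}\label{sec-step}

We first bound the rate at which collisions lower $n$.

\begin{lemma}\label{lem-collision}
We have $-\mathcal L_Nn\leq N$ everywhere on $\mathbb S_N$, and
$-\mathcal L_Nn\leq2$ on $\{n=N-1\}$.
\end{lemma}

\begin{proof}
Fix $v$ and a set $S$ attaining the maximum in \eqref{eq-count}. If $i$ and
$j$ are both in $S$ or both outside $S$, then $R_{ij,\theta}$ preserves the
energy of $S$, so $n(R_{ij,\theta}v)\geq n(v)$. Otherwise
$S\setminus\{i,j\}$ has $n(v)-1$ elements, whose velocities do not change,
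so $n(R_{ij,\theta}v)\geq n(v)-1$. Hence $-\mathcal L_Nn(v)$ is at most
$2/(N-1)$ times the number of pairs of the second kind. This number is at
most $\binom N2$, and it equals $N-1$ when $|S|=N-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-estimates}]
Let $1\leq k\leq N-1$ and $|S|=k$. Under $\sigma_N$, the variable
$N^{-1}\sum_{i\in S}v_i^2$ has the beta distribution with parameters $k/2$
and $(N-k)/2$. Since $\varepsilon^2/N\leq1/2$,
$$
 \sigma_N\Bigl(\sum_{i\in S}v_i^2\leq\varepsilon^2\Bigr)
 \asymp\int_0^{\varepsilon^2/N}t^{k/2-1}(1-t)^{(N-k)/2-1}\,dt
 \asymp\varepsilon^k.
$$
The set $\{n\geq k\}$ is the union of these events over the $\binom Nk$
choices of $S$. Thus $\sigma_N(n\geq k)\asymp\varepsilon^k$, and this also
holds for $k=0$. Because $e^\ell\varepsilon=\ell$, the level set $\{n=k\}$
contributes $O(\ell^k)$ to $Z_\ell$, and the top level
$\{n=N-1\}=\{n\geq N-1\}$ contributes $\asymp\ell^{N-1}$. Therefore
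$$
 Z_\ell\asymp\ell^{N-1},\qquad
 p:=\int_{\{n<N-1\}}F_\ell\,d\sigma_N=O(1/\ell).
$$
Now $\log F_\ell=\ell n-\log Z_\ell$, so
$$
 H_N(F_\ell)\geq(N-1)\ell(1-p)-\log Z_\ell=(N-1)\ell-O(\log\ell).
$$
By \eqref{eq-one-sided} and Lemma~\ref{lem-collision},
\[
 \mathcal D_N(F_\ell,\log F_\ell)
 =\ell\int F_\ell\,(-\mathcal L_Nn)\,d\sigma_N
 \leq\ell(2+Np)=2\ell+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For large $\ell$ we have $0<H_N(F_\ell)<\infty$. Then \eqref{eq-lower} and
Proposition~\ref{prop-estimates} give
$$
 \frac2{N-1}\leq\Gamma_N\leq\Gamma_N^{\mathrm{sym}}
 \leq\frac{\mathcal D_N(F_\ell,\log F_\ell)}{H_N(F_\ell)}
 \leq\frac{2\ell+C}{(N-1)\ell-C\log\ell},
$$
and the right side tends to $2/(N-1)$ as $\ell\to\infty$.

For the last assertion, let $(T_t)$ be the heat semigroup on $\mathbb S_N$
and let $F$ be a density with values in an interval
$[a,b]\subset(0,\infty)$. For $t>0$, the density $T_tF$ is smooth, takes
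values in $[a,b]$, and has all the orthogonal symmetries of $F$. As
$t\downarrow0$, we have $T_tF\to F$ in $L^2(\sigma_N)$, hence also
$\log T_tF\to\log F$ in $L^2(\sigma_N)$. Since $\mathcal L_N$ is bounded,
\eqref{eq-one-sided} yields
\begin{equation}\label{eq-smoothing}
 H_N(T_tF)\to H_N(F),\qquad
 \mathcal D_N(T_tF,\log T_tF)\to\mathcal D_N(F,\log F).
\end{equation}
Taking $F=F_\ell$ completes the proof.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem-collision} treats each angle separately. The
bound $\Gamma_N^{\mathrm{sym}}\leq2/(N-1)$ therefore holds, with the same
densities, when $d\theta/2\pi$ is replaced by any probability measure on the
circle that is invariant under $\theta\mapsto-\theta$.
\end{remark}

\section{The lower bound by heat flow}\label{sec-lower}

This section contains nothing new. It follows the semigroup method of
\cite{Villani2003,CLL2004,BCLM2011}.

Let $X_{ij}=v_i\partial_j-v_j\partial_i$ be the vector field generating
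$R_{ij,\theta}$. For a smooth positive density $F$, set
$$
 \mathcal I_{ij}(F)=\int\frac{(X_{ij}F)^2}{F}\,d\sigma_N,\qquad
 \mathcal I(F)=\sum_{i<j}\mathcal I_{ij}(F)
 =N\int\frac{|\nabla F|^2}{F}\,d\sigma_N.
$$
Here $\nabla$ is the gradient on $\mathbb S_N$, and the last equality is
Lagrange's identity. Scale time so that $(T_t)$ is generated by $N$ times
the Laplace--Beltrami operator. Then
$\frac d{dt}H_N(T_tF)=-\mathcal I(T_tF)$, and $T_tF\to1$ uniformly as
$t\to\infty$. Hence
\begin{equation}\label{eq-de-bruijn}
 H_N(F)=\int_0^\infty\mathcal I(T_tF)\,dt.
\end{equation}

\begin{proof}[Proof of \eqref{eq-lower}]
First let $F$ be smooth and positive, and fix $i<j$. The functional
$\mathcal I-\mathcal I_{ij}$ is the sum of the other $\mathcal I_{kl}$, so
it is convex, because $x^2/y$ is convex on $\mathbb R\times(0,\infty)$. It
is invariant under $F\mapsto F\circ R_{ij,\theta}$, since $\mathcal I$ and
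$\mathcal I_{ij}$ both are. By Jensen's inequality it does not increase
under $Q_{ij}$. As $X_{ij}Q_{ij}F=0$, this means that
$$
 \mathcal I(Q_{ij}F)\leq\mathcal I(F)-\mathcal I_{ij}(F).
$$
Apply this to $T_tF$ and integrate in $t$, using \eqref{eq-de-bruijn} and
$Q_{ij}T_t=T_tQ_{ij}$. We obtain the second inequality in
$$
 \int(F-Q_{ij}F)\log F\,d\sigma_N\geq H_N(F)-H_N(Q_{ij}F)
 \geq\int_0^\infty\mathcal I_{ij}(T_tF)\,dt.
$$
The first says that the relative entropy of $Q_{ij}F$ with respect to $F$
is nonnegative. Summing over $i<j$ and using \eqref{eq-one-sided} and
\eqref{eq-de-bruijn}, we find
\begin{equation}\label{eq-mlsi}
 \mathcal D_N(F,\log F)\geq\frac2{N-1}H_N(F).
\end{equation}
By \eqref{eq-smoothing}, this extends to all densities with bounded
logarithm.

Finally, let $F$ be any density of finite entropy. For $m\geq1$, put
$G_m=\min\{\max\{F,1/m\},m\}$ and $z_m=\int G_m\,d\sigma_N$. Truncating both
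arguments in this way does not increase $\Psi$, and $\Psi$ is homogeneous
of degree one. So \eqref{eq-mlsi}, applied to $G_m/z_m$, gives
$$
 \mathcal D_N(F,\log F)\geq\frac2{N-1}
 \Bigl(\int G_m\log G_m\,d\sigma_N-z_m\log z_m\Bigr).
$$
Since $G_m\leq1+F$ and $|G_m\log G_m|\leq1+|F\log F|$, dominated
convergence shows that the right side tends to $2H_N(F)/(N-1)$ as
$m\to\infty$.
\end{proof}

\end{document}
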